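\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Exponentially Many Correspondence Colourings of Planar Graphs via Schnyder Woods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a planar graph $G$ has at least $2^{v(G)/6}$ colourings from every 5-correspondence assignment. Exponential growth was conjectured by Langhede and Thomassen and first proved by Postle and Smith-Roberge, with the bound $2^{v(G)/67}$; Dvo\v{r}\'ak and Smith-Roberge later obtained $2^{v(G)/7}$. Our colourings come from a greedy procedure guided by a Schnyder wood. The proof uses only Euler's formula and elementary facts about plane graphs. It also shows that $G$ remains colourable when a suitable sixth of its vertices have lists of size four.
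\end{abstract}

\section{Introduction}

\subsection{Results}

Graphs are finite and simple, and $v(G)$ and $e(G)$ are the numbers of vertices and edges of $G$.

Thomassen \cite{T94} proved in 1994 that a planar graph $G$ can be coloured from any lists of size five. In 2007 he showed that there are at least $2^{v(G)/9}$ such colourings \cite{T07}. Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c \cite{BGGSZ} raised this to $5^{v(G)/4}$ by the polynomial method. We study the same counting problem for the following generalization of list colouring, due to Dvo\v{r}\'ak and Postle \cite{DP}.

\begin{definition}
A \emph{correspondence assignment} $(L,M)$ for $G$ consists of a list $L(v)$ of colours for each vertex $v$ and, for each edge $uv$, a partial matching $M_{uv}$ between $\{u\}\times L(u)$ and $\{v\}\times L(v)$. Matched colours are said to \emph{conflict}. An \emph{$(L,M)$-colouring} selects a colour $\varphi(v)\in L(v)$ for each vertex $v$ so that no two selected colours conflict. If all lists have size at least $k$, then $(L,M)$ is a \emph{$k$-correspondence assignment}.
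\end{definition}

Thomassen's existence proof remains valid for 5-correspondence assignments \cite{DP}, and Langhede and Thomassen \cite{LT} conjectured that the number of colourings is again exponential. Postle and Smith-Roberge \cite{PS} settled the conjecture with the bound $2^{v(G)/67}$. Recently, Dvo\v{r}\'ak and Smith-Roberge \cite{DS} improved this to $2^{v(G)/7}$. Our main contribution is a simpler proof, which also gives a better constant.

\begin{thm}\label{thm:main}
For every planar graph $G$ and every 5-correspondence assignment $(L,M)$ for $G$, the number of $(L,M)$-colourings of $G$ is at least $2^{v(G)/6}$.
\end{thm}

The same proof gives the next theorem, which appears in \cite{DS} with $0.06$ in place of $\frac16$.

\begin{thm}\label{thm:four}
Every planar graph $G$ has a set $W$ of at least $v(G)/6$ vertices such that $G$ has an $(L,M)$-colouring whenever $|L(v)|\geq 4$ for all $v\in W$ and $|L(v)|\geq 5$ for all $v\notin W$.
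\end{thm}

\subsection{Comparison to Earlier Work}

The proof in \cite{PS} rests on a hyperbolicity theorem for critical graphs, established in a separate paper. The proof in \cite{DS} treats plane graphs with a precoloured path and shortened lists on the boundary; it has to account for one uncolourable configuration and seven kinds of singular configuration. Both papers prove more than the planar count: \cite{PS} covers locally planar graphs and graphs of girth five, and \cite{DS} proves a statement about weak degeneracy. We do not recover those results. In exchange, our argument has no exceptional configurations and assumes no previous colouring theorem.

The method closest to ours is that of Kozik and Podkanowicz \cite{KP}. They observed that Thomassen's induction builds a Schnyder wood in which all directed cycles run the same way. By giving one of its three trees double weight, they reproved that planar graphs have Alon--Tarsi number at most five. We use the same wood, together with Thomassen's device \cite{T94} of reserving two colours for a vertex.

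Our tools are also of a familiar kind. Schnyder woods were introduced in \cite{S}, and the particular wood we need is known from \cite{B,F}. The counts of edges and faces in Section \ref{sec:tools} follow ideas of Brehm \cite{B}, of Bonichon, Le Sa\"ec, and Mosbah \cite{BLM}, and of Zhang and He \cite{ZH}. Choosing the best of the three trees is a standard step in graph drawing; see for instance \cite{LLS}. We prove everything that we use. The new step is Theorem \ref{thm:extend}, which identifies vertices that have a colour to spare.

\subsection{Outline of Paper}

Subsection \ref{subsec:overview} sketches the argument. Section \ref{sec:tools} contains three lemmas on Schnyder woods. In Section \ref{sec:count} we prove Theorem \ref{thm:extend} and deduce Theorems \ref{thm:main} and \ref{thm:four}. Section \ref{sec:further} raises two questions.

\subsection{Proof Overview}\label{subsec:overview}

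A Schnyder wood gives each inner vertex $v$ of a triangulation three out-neighbours $v_1,v_2,v_3$. If these are all coloured before $v$, then two of the five colours of $v$ remain available. Directed cycles prevent us from treating every vertex in this way. In Thomassen's argument, $v$ instead avoids two colours reserved for $v_1$, and so is left with only one choice.

We show that this precaution is unnecessary at all vertices whose incoming edges all have label $2$. The reason is that the labels along any directed cycle wind exactly once around $\mathbb Z_3$. Counting faces then shows that, after a cyclic shift of the labels, at least a sixth of the vertices are of this type.

\section{The Toolbox}\label{sec:tools}

Throughout this section, $G$ is a plane triangulation with $n\geq 4$ vertices. The three vertices and three edges of its outer face are \emph{outer}; all other vertices, edges, and faces are \emph{inner}.

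\subsection{Clockwise Schnyder Woods}

\begin{definition}\label{def:wood}
A \emph{Schnyder wood} of $G$ gives each inner edge a direction and a \emph{label} in $\mathbb Z_3=\{1,2,3\}$, so that no edge leaves an outer vertex and every inner vertex $v$ obeys the following \emph{local rule} (see Figure \ref{fig:rule}).
\begin{quote}
Exactly three edges leave $v$, labelled $1,2,3$ in clockwise order. Every edge entering $v$ with label $i$ lies in the sector running clockwise from the outgoing edge labelled $i+1$ to the outgoing edge labelled $i+2$.
\end{quote}
The wood is \emph{clockwise} if each of its directed cycles is clockwise, that is, has its interior on its right.
\end{definition}

The usual definition also prescribes the labels at the outer vertices, which we do not need. Adding a constant to all labels of a clockwise Schnyder wood gives another one.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
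\node[circle,draw,inner sep=2pt] (v) at (0,0) {$v$};
\foreach \a/\l in {90/1,-30/2,210/3}{
  \draw[->,very thick] (v) -- (\a:1.5);
  \node at (\a:1.75) {$\l$};}
\foreach \a/\l in {15/3,45/3,255/1,285/1,135/2,165/2}{
  \draw[<-] (v) -- (\a:1.1);
  \node at (\a:1.3) {\small $\l$};}
\end{tikzpicture}
\caption{The local rule. A sector may contain any number of incoming edges, including none.}
\label{fig:rule}
\end{figure}

The following lemma is known \cite{B,F}. For completeness we prove it by Thomassen's recursion, as in \cite{KP}.

\begin{lemma}\label{lem:exists}
$G$ has a clockwise Schnyder wood.
\end{lemma}

\begin{proof}
Let $H$ be either a single edge $xy$, or a plane graph with triangular bounded faces whose outer face is bounded by a cycle $x=w_0,w_1,\dots,w_{k+1}=y$, listed clockwise. Attach to each of $w_1,\dots,w_k$ a \emph{stub}: an outgoing half-edge labelled $1$, drawn in the outer face. We show by induction on $v(H)$ that the edges of $H$ other than $xy$ can be directed and labelled so that
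\begin{enumerate}[(i)]
\item every vertex other than $x$ and $y$ obeys the local rule, counting its stub;
\item each of these edges at $x$ enters $x$ with label $3$, and each at $y$ enters $y$ with label $2$; and
\item every directed cycle is clockwise.
\end{enumerate}
The lemma follows by taking $H=G-a$ for an outer vertex $a$, with the inner edges at $a$ as the stubs.

A single edge needs no argument. Suppose that the outer cycle has a chord $w_sw_t$ with $s<t$. The chord splits $H$ into $H_1$, which contains $xy$, and $H_2$. Apply induction to $H_1$ with $(x,y)$ and to $H_2$ with $(w_s,w_t)$. The edges of $H_2$ other than the chord enter $w_s$ with label $3$ and enter $w_t$ with label $2$. In clockwise order they come just after the stub of $w_s$ (if $w_s\neq x$) and just before the stub of $w_t$ (if $w_t\neq y$). Thus (i) and (ii) hold. None of these edges leaves $w_s$ or $w_t$, so every directed cycle lies in $H_1$ or in $H_2-\{w_s,w_t\}$. This gives (iii).

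If there is no chord, apply induction to $H-w_1$. The neighbours of $w_1$ other than $x$ and $w_2$ are the new boundary vertices, and we use their edges to $w_1$ as their stubs. Direct $w_1x$ towards $x$ with label $3$, and $w_1w_2$ towards $w_2$ with label $2$. The latter edge comes just before the stub of $w_2$ (if $w_2\neq y$), so (i) and (ii) hold. No edge leaves $x$, so a directed cycle through $w_1$ uses $w_1w_2$. The outer face of $H$ is on the left of this edge, and hence the cycle is clockwise.
\end{proof}

For the rest of this section, fix a clockwise Schnyder wood of $G$.

\subsection{Labels Along a Directed Cycle}

An \emph{$(i,j)$-turn} of a directed cycle is a vertex that the cycle enters with label $i$ and leaves with label $j$.

\begin{lemma}\label{lem:wind}
Every directed cycle $C$ has exactly one more $(1,2)$-turn than it has $(2,1)$-turns.
\end{lemma}

\begin{proof}
Let $C$ have length $k$, with $m$ vertices strictly inside it. By Euler's formula, $3m+k-3$ edges lie strictly inside $C$. Exactly $3m$ of them have their tail strictly inside $C$, so $k-3$ have their tail on $C$.

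For an $(i,j)$-turn $v$, let $\delta(v)\in\{-1,0,1\}$ be congruent to $j-i$ modulo $3$. The interior of $C$ is on its right. So by the local rule, the number of edges leaving $v$ into the interior is $0$, $1$, or $2$ according as $j$ is $i+1$, $i$, or $i-1$. This number is $1-\delta(v)$. Summing over $C$ gives
\[
\sum_{v\in V(C)}\delta(v)=3.
\]
Let $d_i$ be the number of $(i,i+1)$-turns minus the number of $(i+1,i)$-turns, so that $d_1+d_2+d_3=3$. Going once around $C$, the label changes to $i$ as often as it changes from $i$, and so $d_{i-1}=d_i$ for each $i$. Hence $d_1=1$.
\end{proof}

\subsection{Vertices with One Incoming Label}

Let $W_i$ be the set of inner vertices $v$ such that every edge entering $v$ has label $i$. An inner vertex with no incoming edge belongs to all three sets.

\begin{lemma}\label{lem:many}
$|W_1|+|W_2|+|W_3|\geq n/2$.
\end{lemma}

\begin{proof}
Call an inner face \emph{cyclic} if its boundary is a directed cycle, and let $t$ be the number of cyclic faces. We first show that $t\leq (n-4)/2$. We may assume $t>0$. Let $D$ be the union of the boundaries of the cyclic faces. Each edge of $D$ has a cyclic face on its right and none on its left, so $e(D)=3t$. Any other bounded face of $D$ would lie to the left of all its boundary edges, so the cycle in its boundary that encloses it would be directed counterclockwise. Hence $D$ has exactly $t+1$ faces, and Euler's formula gives $v(D)-3t+(t+1)\geq 2$. All vertices of $D$ are inner, so $2t\leq v(D)-1\leq n-4$.

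Each of the other $2n-5-t$ inner faces of $G$ has exactly one \emph{source}, a vertex at which both edges of the face are outgoing. (If the face contains an outer edge, its source is the opposite vertex.) Sources are inner vertices. Let $s(v)$ be the number of faces with source $v$. These faces correspond to the sectors at $v$ that contain no incoming edge, so $s(v)$ is the number of labels missing from the edges entering $v$. In particular, $v$ belongs to at least $s(v)-1$ of the sets $W_i$. Summing over the $n-3$ inner vertices,
\[
|W_1|+|W_2|+|W_3|\geq (2n-5-t)-(n-3)=n-2-t\geq \frac n2.\qedhere
\]
\end{proof}

\section{Counting 5-Correspondence Colourings}\label{sec:count}

We first prove a precolouring extension theorem, and then derive our two results from it.

\begin{thm}\label{thm:extend}
Let $G$ be a plane triangulation with at least four vertices and a clockwise Schnyder wood, and let $W=W_2$. Let $(L,M)$ be a correspondence assignment for $G$ with $|L(v)|\geq 4$ for $v\in W$ and $|L(v)|\geq5$ for $v\notin W$. Then each $(L,M)$-colouring $\varphi$ of the outer triangle has at least
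\[
\prod_{v\in W}\bigl(|L(v)|-3\bigr)
\]
extensions to an $(L,M)$-colouring of $G$.
\end{thm}

\begin{proof}
For an inner vertex $v$, let $v_i$ be the head of the edge that leaves $v$ with label $i$. Note that $v_1\notin W$, since an edge labelled $1$ enters $v_1$.

Every vertex $v\notin W$ will receive a \emph{shortlist} $S(v)\subseteq L(v)$ of at most two colours, from which its colour is later taken. Each outer vertex $a$ counts as coloured and shortlisted from the start, with $S(a)=\{\varphi(a)\}$. Fix an ordering of each list. At the inner vertices we perform the following tasks.
\begin{enumerate}[(A)]
\item \emph{Shortlist $v$, for $v\notin W$.} This requires that $v_1$ be shortlisted and $v_3$ be coloured. Let $S(v)$ consist of the first two colours of $L(v)$ that conflict neither with a colour of $S(v_1)$ nor with $\varphi(v_3)$.
\item \emph{Colour $v$, for $v\notin W$.} This requires that $v$ be shortlisted and $v_2$ be coloured. Choose $\varphi(v)\in S(v)$ not conflicting with $\varphi(v_2)$.
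\item \emph{Colour $v$, for $v\in W$.} This requires that $v_1$, $v_2$, and $v_3$ be coloured. Choose $\varphi(v)\in L(v)$ conflicting with none of $\varphi(v_1),\varphi(v_2),\varphi(v_3)$.
\end{enumerate}

\begin{claim}\label{claim:order}
The tasks can be ordered so that each comes after all the tasks it requires.
\end{claim}

\begin{proof}
Otherwise there is a cyclic sequence of tasks, each requiring the next. Take a shortest one. If it contains both tasks at a vertex $v$, then colouring $v$ is immediately followed by shortlisting $v$, since we could otherwise skip the tasks in between. Apart from this requirement, a task at $v$ requires only tasks at out-neighbours of $v$. The vertices of the tasks therefore trace a directed cycle $C$ of the wood.

Let $v$ be a $(1,2)$-turn of $C$, and let $u$ precede $v$ on $C$, so that $v=u_1$. Since $C$ continues from $v$ to $v_2$, the sequence contains the task of colouring $v$. This is its first task at $v$, so it is required by a task at $u$. But a task at $u$ requires $u_1$ to be \emph{coloured} only in case (C). Hence $u\in W$. The cycle thus enters $u$ with label $2$, and $u$ is a $(2,1)$-turn.

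So every $(1,2)$-turn of $C$ is immediately preceded by a $(2,1)$-turn. This contradicts Lemma \ref{lem:wind}.
\end{proof}

Perform the tasks in an order given by Claim \ref{claim:order}. A colour at one end of an edge conflicts with at most one colour at the other end. Hence, whatever choices were made earlier, at least $5-2-1=2$ colours are available in (A), at least one in (B), and at least $|L(v)|-3$ in (C).

Every inner edge has the form $vv_i$ for an inner vertex $v$. The tasks at $v$ ensure that $\varphi(v)$ and $\varphi(v_i)$ do not conflict; when $v\notin W$ and $i=1$, this holds because $\varphi(v_1)\in S(v_1)$. So every run produces an $(L,M)$-colouring of $G$. Task (A) involves no choice, so two distinct runs first differ in the colour given to some vertex, and they produce distinct colourings. There are at least $\prod_{v\in W}(|L(v)|-3)$ runs.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:four}]
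If $v(G)\leq 3$, both theorems follow by colouring greedily, with $W=V(G)$. Otherwise, add edges carrying empty matchings until $G$ is a plane triangulation. This does not change the set of colourings. By Lemma \ref{lem:exists}, $G$ has a clockwise Schnyder wood. By Lemma \ref{lem:many}, some $W_i$ has at least $v(G)/6$ vertices, and after adding a constant to the labels we may assume $i=2$. Let $W=W_2$; this set does not depend on $(L,M)$.

Colour the outer triangle greedily and apply Theorem \ref{thm:extend}. If the lists on $W$ have size at least four, we obtain a colouring of $G$. If they have size at least five, we obtain at least $2^{|W|}\geq 2^{v(G)/6}$ colourings.
\end{proof}

\section{Further Directions}\label{sec:further}

For list colouring, the bound $5^{v(G)/4}$ of \cite{BGGSZ} is considerably larger than that of Theorem \ref{thm:main}. Does it hold for correspondence colouring as well? Our procedure uses the spare colours of only one of the sets $W_1,W_2,W_3$. Using all three at once would give $2^{v(G)/2}$, but we do not know how to do so.

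Lemma \ref{lem:wind} depends on each directed cycle bounding a disk. It would be interesting to know whether a version of Schnyder woods for other surfaces gives an equally short proof of the theorem of \cite{PS} on 5-correspondence colourings of locally planar graphs.

\end{document}
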